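\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{ex}{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Counting Clicks in Conversations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conversational platform learns over time which of two ads its user would click, and decides when to auction the slot. Banchio, Mehta and Perlroth showed that a second-price auction then earns exactly $1/p$ times as much as a first-price auction, where $p$ is the prior probability of a click. We give a short, self-contained proof. Each advertiser could copy his rival's bid. Multiplying the two resulting inequalities and counting the available clicks determines the first-price allocation, and with it the revenue. The proof needs no differential equation, no virtual values, and no outside theorem on existence or uniqueness of equilibrium. It covers all first-price equilibria, pure or mixed, under any optimal timing and any tie-breaking rule. We also prove the companion result on reserve prices without solving a stopping problem.
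\end{abstract}

\section{Introduction}

An AI assistant that sells advertising can show an ad at the start of a conversation, or wait until it knows what the user wants. Waiting improves the match, but it may leave only one advertiser worth showing. \citet{BMP}, henceforth BMP, model this choice for a platform (she) that commits to an auction format, collects bids from two advertisers (each a he), and only then picks the time of the auction. She runs a second-price auction at once and postpones a first-price auction until she knows everything. Their main result, Theorem~1, says that the first format earns $1/p$ times the revenue of the second.

The work in this theorem lies on the first-price side, where one must find out who wins in equilibrium. BMP obtain a symmetric bidding function from a differential equation. To know that it describes \emph{the} equilibrium, they appeal in their Proposition~4 to \citet{Reny} for existence and to two theorems of \citet{CH} for uniqueness. They then rank the formats by revenue equivalence and compute the ratio with virtual values.

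We find the allocation without solving for the bids. Give the two advertisers the same value. Neither gains by copying the other's bid. When these two inequalities are multiplied, the bids cancel, leaving a lower bound on how often the two advertisers win. Averaged over values, this bound already uses up every click the user can supply, so it holds with equality. The envelope formula then shows that each type pays $p$ times what he would pay in the second-price auction.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:simple} proves the main theorem. Section~\ref{sec:optimal}, which is not needed for it, proves BMP's Theorem~2 on reserve prices. Section~\ref{sec:discussion} comments on the scope of the argument.

\subsection{Literature Review}

The model, both theorems, the two optimal exercise times and the bidding function $\beta$ below are due to BMP. Our contribution is the proof.

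Closest to our key step is the literature on uniqueness in first-price auctions. \citet{Lebrun} and \citet{MR} study the differential equations satisfied by inverse bidding functions. \citet{CH} exclude asymmetric equilibria by applying the payment identity between points where bidding functions cross. The monotonicity of best replies and the device of letting a bidder copy his rival are familiar from this literature. We have not seen elsewhere the multiplication and counting argument of Lemma~\ref{lem:count}.

A second literature studies how information affects revenue. \citet{Board} shows that it hurts a seller who runs a second-price auction with two bidders. Our Lemma~\ref{lem:spa} is the Jensen argument that \citet{BDPZ} give for this effect in click-through auctions. In the other direction, \citet{Bad} shows that finer predictions raise first-price revenue for a class of autobidders, by convexity of the maximum.

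Finally, a fully delayed auction is an auction with an uncertain number of bidders, as in \citet{MM} and \citet{HKL}, and $\beta$ has the form known from that setting. The passage from allocations to payments is the envelope argument of \citet{Myerson} and \citet{MS}, which we write out.

\section{Model}\label{sec:model}

There are two advertisers, and $j$ always denotes the rival of $i$. The qualities $\theta_1,\theta_2$ of their ads are independent Bernoulli variables with mean $p\in(0,1)$. A displayed ad is clicked exactly when it is \emph{good}, that is, when $\theta_i=1$. Advertiser $i$ privately knows his value $v_i$ for a click. Values are drawn from $F$, independently of each other, of the qualities and of the conversation. BMP take $F$ regular on $[0,\bar v]$. We only ask that it be atomless with support $[0,\bar v]$, and Appendix~\ref{app} removes this restriction too.

The conversation generates a filtration $(\mathcal F_t)_{t\in[0,\infty]}$, observed by the auctioneer. At a stopping time $\tau$ her belief about ad $i$ is the posterior
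\[
\mu^i_\tau=\E[\theta_i\mid\mathcal F_\tau].
\]
As in BMP, she starts with no information, and the whole conversation identifies the qualities. Thus $\mu^i_0=\mu_0=p$ and $\mu^i_\infty=\theta_i$. The conversation is otherwise arbitrary.

\begin{ex}\label{ex:news}
In the \emph{bad-news model} \citep{KR}, each bad ad is exposed at an independent exponential time, and nothing else is observed. We use this example only in Section~\ref{sec:optimal}.
\end{ex}

\subsection{The Auctioneer's Problem}

The format is announced and the advertisers submit bids $b_1,b_2\ge0$. The auctioneer then chooses a stopping time $\tau\in[0,\infty]$, her \emph{exercise policy}, to maximize expected revenue. At $\tau$ she displays the ad with the higher score $\mu^i_\tau b_i$. Ties are broken by any rule based on what she observes, possibly at random. If the winner $i$ is clicked, he pays $b_i$ in the first-price auction and $b_j\mu^j_\tau/\mu^i_\tau$ in the second-price auction.

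An \emph{equilibrium} consists of an optimal exercise policy for each pair of bids, and of possibly mixed bidding strategies under which each advertiser's bid $B_i$ is almost surely a best reply for his value $v_i$.

\section{Auction formats, clicks, and revenue}\label{sec:main}

\subsection{Simple auctions}\label{sec:simple}

We begin with timing, taking the bids as given.

\begin{lemma}\label{lem:spa}
In the second-price auction, $\tau=0$ is optimal and earns $p\min\{b_1,b_2\}$.
\end{lemma}
\begin{proof}
Given $\mathcal F_\tau$, the expected payment is the lower score. Since $\E[\mu^i_\tau]=p$, we have $\E[\min_i\mu^i_\tau b_i]\le\min_i pb_i$, with equality at $\tau=0$.
\end{proof}

At time $0$ both ads have weight $p$. The auction is then an ordinary Vickrey auction, so truthful bidding is an equilibrium.

\begin{lemma}\label{lem:fpa}
In the first-price auction, $\tau=\infty$ is optimal. Every optimal policy almost surely displays an ad with the largest $\theta_ib_i$.
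\end{lemma}
\begin{proof}
Realized revenue never exceeds $\max_i\theta_ib_i$, and $\tau=\infty$ attains this bound. Any optimal policy must therefore attain it almost surely.
\end{proof}

Now fix strategies and optimal policies in the first-price auction. Let $x_i(b)$ be the probability that $i$ wins with the bid $b$, given that his ad is good. His payoff at value $v$ is $p(v-b)x_i(b)$. By Lemma~\ref{lem:fpa},
\begin{equation}\label{eq:win}
x_i(b)\ \ge\ 1-p+p\,\Pr(B_j<b)\qquad\text{for all }b>0,
\end{equation}
with equality if $\Pr(B_j=b)=0$. We compare this with the probability that his rival has a bad ad or a lower value,
\[
q(v)=1-p+pF(v).
\]

\begin{lemma}\label{lem:count}
In every equilibrium of the first-price auction, $x_i(B_i)=q(v_i)$ almost surely, for $i=1,2$.
\end{lemma}
\begin{proof}
By \eqref{eq:win}, every type $v>0$ can earn a positive payoff. So his best replies are below $v$ and win with positive probability. Best replies are also ordered. If $b,b'$ are best replies of types $v>v'>0$ of advertiser $i$, adding their incentive constraints gives $x_i(b)\ge x_i(b')$. Hence $b\ge b'$, or else $v'$ could pay less and win as often by bidding $b$.

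Draw a single value $v\sim F$, and draw bids $b_1,b_2$ from the two strategies at this same value. Put $y_i=x_i(b_i)$. Any bid above $b_j$ exceeds the bids of the types of $j$ below $v$, so by \eqref{eq:win} it gives $x_i\ge q(v)$. Letting such a bid decrease to $b_j$, we get, almost surely,
\[
(v-b_1)\,y_1\ge(v-b_2)\,q(v),\qquad (v-b_2)\,y_2\ge(v-b_1)\,q(v).
\]
Multiply and cancel the positive margins. This gives $y_1y_2\ge q(v)^2$, and so
\begin{equation}\label{eq:amgm}
y_1+y_2\ \ge\ 2\sqrt{y_1y_2}\ \ge\ 2q(v).
\end{equation}

Now count clicks. The pair $(v,b_i)$ has the law of $(v_i,B_i)$, so $i$ receives a click with probability $p\,\E[y_i]$. There is at most one click, and it requires a good ad. Since $\E[F(v)]=1/2$,
\begin{equation}\label{eq:count}
p\,\E[y_1+y_2]\ \le\ 1-(1-p)^2\ =\ p\,\E[2q(v)].
\end{equation}
Both inequalities in \eqref{eq:amgm} are therefore almost surely equalities, which means that $y_1=y_2=q(v)$.
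\end{proof}

The revenue comparison follows.

\begin{theorem}[BMP, Theorem 1]\label{thm:main}
The first-price auction has an equilibrium. Let $\pi_{1P}$ be the revenue in any of its equilibria, and let $\pi_{2P}$ be the revenue of the truthful, optimally stopped second-price auction. Then
\[
\pi_{2P}=p\,\E[\min\{v_1,v_2\}],\qquad \pi_{1P}=p^2\,\E[\min\{v_1,v_2\}].
\]
In particular, the second-price auction earns more, and $\pi_{2P}/\pi_{1P}=1/\mu_0$.
\end{theorem}
\begin{proof}
The first formula is Lemma~\ref{lem:spa} with $b_i=v_i$.

For the second, fix an equilibrium and let $U(v)=\sup_{b\ge0}(v-b)x_i(b)$. As a supremum of lines with slopes in $[0,1]$, the function $U$ is convex and Lipschitz, and $U(0)=0$. A best reply $b$ at $v$ gives a supporting line of slope $x_i(b)$. By Lemma~\ref{lem:count}, $q(v)$ is thus a subgradient of $U$ at a dense set of values $v$. Subgradients are monotone and $q$ is continuous, so $U(v)=\int_0^vq(y)\,dy$. The expected payment of almost every type $v$ is then
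\[
p\big[vq(v)-U(v)\big]=p^2\Big[vF(v)-\int_0^vF(y)\,dy\Big]=p^2\int_0^vy\,dF(y).
\]
Its average over $v$ is $p^2\,\E[v_j\mathbf 1\{v_j<v_i\}]$. Summing over $i$ gives the formula for $\pi_{1P}$.

For existence, take $\tau=\infty$ and let both advertisers use
\[
\beta(v)=\E[\theta_jv_j\mid\theta_jv_j\le v]=\frac{p}{q(v)}\int_0^vy\,dF(y),
\]
which rises continuously and strictly from $\beta(0)=0$. The bid $\beta(z)$ has $x_i=q(z)$, or at most that if $z=0$. Moreover
\[
\big(v-\beta(z)\big)q(z)=(1-p)v+p\int_0^z(v-y)\,dF(y)
\]
is largest at $z=v$. A bid above $\beta(\bar v)$ costs more than $\beta(\bar v)$ and wins no more often. So $\beta(v)$ is a best reply.
\end{proof}

The payment formula explains the ratio. The term $1-p$ in $q$ counts the clicks an advertiser gets because his rival's ad is bad. Every type gets them, so they cancel from his payment. Only the event that both ads are good contributes, and it has probability $p^2$. The second-price auction needs only the winner's ad to be good.

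\subsection{Optimal auctions}\label{sec:optimal}

Under a reserve price $r$, bids below $r$ are discarded. The second-price winner pays $\max\{r,b_j\mu^j_\tau/\mu^i_\tau\}$ per click if his rival's bid is admitted, and $r$ otherwise.

In this subsection $F$ is regular: it has a continuous positive density $f$, and $\phi(v)=v-(1-F(v))/f(v)$ is nondecreasing. Let $R>0$ solve $\phi(R)=0$. The benchmark comes from the revenue formula of \citet{Myerson}: in any equilibrium of any mechanism, revenue equals $\E[\sum_i\phi(v_i)\mathbf 1\{i\text{ is clicked}\}]$ minus the payoffs of the two zero types. With voluntary participation, a mechanism is therefore optimal if those payoffs vanish and, almost surely,
\begin{equation}\label{eq:opt}
i\text{ is clicked}\iff\theta_i=1\ \text{ and }\ v_i>\max\{R,\theta_jv_j\}.
\end{equation}
If $\phi$ is strictly increasing, \eqref{eq:opt} is also necessary.

To show that the second-price auction can fail this test, BMP solve a free-boundary problem in the bad-news model. It is enough to compare two policies.

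\begin{lemma}\label{lem:reserve}
Consider the second-price auction with reserve $r$ in the bad-news model, with $b_1,b_2\ge r$. Suppose that an optimal policy almost surely produces a click whenever some ad is good. Under this policy, a clicked advertiser $i$ pays $r$ if $\theta_j=0$. If $\theta_j=1$ he pays $b_j$, and $b_j\le2r$.
\end{lemma}
\begin{proof}
Stopping at a finite time before any news risks displaying a bad ad while the other is good. So the policy waits at least until the first news, and forever if none comes. If exactly one ad is good, its rival's score is then zero and the price is $r$. If both are good, both beliefs equal $1$, and the price is the loser's bid $m=\min\{b_1,b_2\}$. Revenue is thus $2p(1-p)r+p^2m$. Stopping at once would earn $pm$, so optimality gives $m\le2r$.
\end{proof}

We conclude with an upward deviation, as BMP do.

\begin{theorem}[BMP, Theorem 2]\label{thm:reserve}
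The first-price auction with reserve $R$ implements the optimal mechanism. There are regular distributions for which, in the bad-news model, no equilibrium of a second-price auction with any reserve does so.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:fpa} applies to the admitted bids, so take $\tau=\infty$. Let types below $R$ bid $0$. Let each type $v\ge R$ bid $\E[\max\{R,\theta_jv_j\}\mid\theta_jv_j\le v]$, which rises continuously and strictly from $R$. A type $v$ who makes the bid of type $z\ge R$ earns $p$ times
\[
(v-R)q(R)+p\int_R^z(v-y)\,dF(y).
\]
This is negative if $v<R$. Otherwise it is largest at $z=v$, where it is nonnegative. Bids above that of type $\bar v$ do not help. So we have an equilibrium, and it satisfies \eqref{eq:opt} and leaves the zero types nothing.

For the second claim, let $F$ be the unit exponential distribution conditioned on $[0,2]$. Then $\phi(v)=v-1+e^{v-2}$ is strictly increasing and $R<1$, so $2R<\bar v$. Suppose that an equilibrium with reserve $r$ satisfies \eqref{eq:opt}. Up to null sets, the admitted types are exactly those above $R$: they receive clicks, and admitting lower types would sometimes produce a click when both values are below $R$. Also $r\le R$, since types just above $R$ willingly pay at least $r$ per click.

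Take types $2R<v<v'<\bar v$ of advertiser $1$ and their equilibrium bids, outside the null set of exceptions. By \eqref{eq:opt}, Lemma~\ref{lem:reserve} applies when $v_2>R$. Under either bid, a click therefore costs $B_2\le2r$ if $\theta_2v_2>R$, and $r$ otherwise. By switching to the bid of $v'$, type $v$ keeps his clicks at unchanged prices. He also gains a click when both ads are good and $v<v_2<v'$, at a price of at most $2r\le2R<v$. This deviation is profitable, a contradiction.
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Uniqueness.} The proof of Theorem~\ref{thm:main} yields uniqueness as a by-product. In any equilibrium, almost every type $v$ is clicked with probability $pq(v)$ and pays $p^2\int_0^vy\,dF(y)$ in expectation. His bid is the ratio of the second quantity to the first, which is $\beta(v)$.

\paragraph{Other environments.} BMP also consider more than two advertisers, and a user who may leave the conversation. We do not revisit these extensions. Lemma~\ref{lem:spa} uses the fact that the second of two scores is their minimum, and Lemma~\ref{lem:fpa} uses the fact that waiting is free.

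\section{Conclusion}

The revenue ratio of BMP can be derived without first finding the equilibrium bids. The option to copy a rival guarantees the two advertisers a certain number of clicks, and the user supplies no more than that. This fixes the first-price allocation, and the allocation fixes the payments.

\appendix
\section{Extensions}\label{app}

\paragraph{Atoms and gaps.} Theorem~\ref{thm:main} holds for every distribution $F$ on $[0,\bar v]$ with $a=F(0)<1$, which goes beyond the model of BMP. Lemmas~\ref{lem:spa} and~\ref{lem:fpa} do not involve $F$. For the rest, we compare the advertisers at the same quantile instead of the same value.

Let $v(s)$ and $b_i(s)$ be the quantile functions of $v_i$ and $B_i$, and put $Q(s)=1-p+ps$. By \eqref{eq:win}, type $0$ bids $0$, and the other best replies are ordered as before. Hence $(v_i,B_i)$ has the law of $(v(s),b_i(s))$ with $s$ uniform on $(0,1)$. Any bid above $b_j(s)$ gives $x_i\ge Q(s)$. So for almost every $s>a$, inequality \eqref{eq:amgm} holds with $y_i=x_i(b_i(s))$ and with $Q(s)$ in place of $q(v)$. Counting the clicks that go to positive types replaces \eqref{eq:count} by
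\[
p\int_a^1(y_1+y_2)\,ds\ \le\ 1-Q(a)^2\ =\ p\int_a^12Q(s)\,ds.
\]
Thus $y_i=Q(s)$ for almost every $s>a$, and this is a subgradient of $U$ at $v(s)$.

Small positive bids show that $U(v)\ge Q(a)v$, so the right derivative of $U$ lies in $[Q(a),1]$. Since $v(s)\le z$ exactly when $s\le F(z)$, monotonicity of subgradients forces the right derivative at $z$ to be $Q(F(z))=q(z)$. The expected payment at quantile $s$ is therefore
\[
p^2\Big[s\,v(s)-\int_0^{v(s)}F(y)\,dy\Big]=p^2\int_0^sv(t)\,dt.
\]
Integrating over $s$ and summing over advertisers gives $p^2\,\E[\min\{v_1,v_2\}]$.

For existence, let each advertiser draw a quantile $s$ uniformly from those consistent with his value, and bid $p\int_0^sv(t)\,dt/Q(s)$. This bid is $0$ up to $a$, and then rises continuously and strictly. The bid of quantile $s'\ge a$ earns him $p$ times
\[
(1-p)v(s)+p\int_0^{s'}\big(v(s)-v(t)\big)\,dt,
\]
or at most that if $s'=a$. For $s>a$ this is largest at $s'=s$. Bids above the range do not help, and bidding $0$ is optimal for type $0$.

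\paragraph{The degenerate prior.} For $F$ as in Section~\ref{sec:model}, the revenue formulas also hold at $p=1$, where the two formats earn the same. Section~\ref{sec:simple} used $p<1$ only to know that positive bids win with positive probability. Suppose that this fails in an equilibrium with $p=1$. By \eqref{eq:win}, some advertiser almost surely bids at least some $c>0$, so the winning bid is at least $c$. With positive probability both values are below $c$. A positive mass of types would then earn a negative payoff, although they could bid $0$. This is a contradiction.

\end{document}
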